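# Integrability of Kahan's method for the Painlevé equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahan's method is known to give an integrable discretization of the first Painlevé equation. We extend this to all six Painlevé equations. For $P_{\rm I}$, $P_{\rm II}$ and $P_{\rm IV}$ with arbitrary parameters, and for a one-parameter family of $P_{\rm VI}$, it is enough to choose suitable variables and freeze the coefficients at the midpoint of each step. The resulting maps include $q$-difference and elliptic Painlevé equations. For the general $P_{\rm III}$, $P_{\rm V}$ and $P_{\rm VI}$ we correct the frozen coefficients by $O(h^2)$. In every case we prove that the degrees grow at most quadratically.

## 1. Introduction

The subject of this paper is the discretization of non-autonomous quadratic ODEs. For a vector field $f(x)=Q(x)+Lx+C$, with $Q$ homogeneous quadratic, Kahan's method [1, 2] is the birational map $x\mapsto x'$ given by

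$$\frac{x'-x}{h}=Q(x,x')+\tfrac12L(x+x')+C, \tag{1}$$

where $Q(\cdot,\cdot)$ is the symmetric bilinear form of $Q$. If $f$ depends on time, we put $t_n=t_0+nh$ and apply (1) to $f(t_{n+1/2},\cdot)$ at step $n$. We call this second-order scheme the *midpoint Kahan method*.

Kahan's method preserves the integrability of many autonomous systems [3], including all planar systems with a cubic Hamiltonian [4]. Celledoni, McLachlan, McLaren, Owren and Quispel [5] showed that it also turns $P_{\rm I}$ into a discrete Painlevé equation. They found no integrable case of $P_{\rm II}$. For $P_{\rm IV}$ they reported, without proof, only two exceptional families. To our knowledge, $P_{\rm I}$ has remained the only Painlevé equation for which such a result is proved.

As in [5], our integrability criterion is vanishing algebraic entropy [6]. The degree $d_N$ of the composition of $N$ steps, after common factors are cancelled, should grow polynomially. Our starting point is that (1) is covariant under constant affine maps but not under time-dependent ones, so the choice of a moving frame matters. We obtain the following results.

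1. Every planar cubic Hamiltonian has a non-autonomous deformation for which the midpoint Kahan method satisfies $d_N\le\lceil3N^2/4\rceil+1$. These deformations include $P_{\rm I}$, $P_{\rm II}$ and $P_{\rm IV}$ with all parameter values.
2. For the Euler top form of $P_{\rm VI}$, in a suitable time variable, the midpoint Kahan method is an elliptic Painlevé equation.
3. Every quadratic system in $\mathbb C^3$ that has an Euler top as its quadratic part and passes the Painlevé test has, locally in time, a second-order Kahan discretization with $d_N=2N^2+1$. This covers $P_{\rm III}$ with $\gamma\delta\ne0$, $P_{\rm V}$ with $\delta\neq0$, and every $P_{\rm VI}$.

We build on the geometry of the autonomous maps, described in [7, 8] for planar Hamiltonians and in [9, 10] for the Euler top. Discrete Painlevé equations are usually obtained by deautonomizing an integrable map through singularity confinement [11, 12, 13], and we use the same idea. The difference equations we reach belong to Sakai's classification [14] and to Takenawa's dynamics of eight points in $\mathbb P^3$ [15]. What is new is that Kahan's method produces them from the Painlevé differential equations. Corrections of order $h^2$ were used to restore the integrability of autonomous Kahan maps in [16].

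The paper is organized as follows. Section 2 counts degrees. Section 3 treats planar problems, and also settles three examples left open in [5]. Section 4 treats problems in three dimensions. We work over $\mathbb C$, and "generic" means outside a countable union of proper analytic subsets.

## 2. Cremona transformations

A *standard Cremona map* of $\mathbb P^r$ is one that reads $X_a'=1/X_a$, $a=0,\dots,r$, in some homogeneous coordinates on the source and on the target. Its *faces* are the hyperplanes $X_a=0$. We write $\mathcal B$ and $\mathcal A$ for the sets of coordinate points of the source and of the target. The map contracts the faces to the points of $\mathcal A$ and is a local isomorphism elsewhere.

**Definition 1.** A sequence $(\Phi_n)_{n\in\mathbb Z}$ of standard Cremona maps *confines in $\ell$ steps* if, for all $n$,
$$\Phi_{n+\ell}\circ\dots\circ\Phi_{n+1}(\mathcal A_n)=\mathcal B_{n+\ell+1},$$
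where each map is applied at points off its faces.

**Proposition 2.** *Let such a sequence confine in $\ell$ steps, and let $d_N=\deg(\Phi_{N-1}\circ\dots\circ\Phi_0)$. Then $d_N=\lceil3N^2/4\rceil+1$ if $(r,\ell)=(2,2)$, and $d_N=2N^2+1$ if $(r,\ell)=(3,1)$.*

*Proof.* Let $F=0$ be an irreducible hypersurface, other than a face, with degree $d$ and multiplicity $m$ at every point of $\mathcal B$. Its image is $\prod_aX_a^{d-m}F(1/X)=0$. This has degree $rd-(r+1)m$ and multiplicity $(r-1)d-rm$ at every point of $\mathcal A$.

The hypothesis is symmetric under time reversal, so it suffices to find the degrees of the successive images $S_n$ of a generic hyperplane $S_0$. Let $d_n$ be the degree of $S_n$ and $m_n$ its multiplicity on $\mathcal A_{n-1}$, with $m_n=0$ for $n\le0$. Local isomorphisms preserve multiplicities, so $S_n$ has multiplicity $m_{n-\ell}$ on $\mathcal B_n$. Hence

$$d_{n+1}=rd_n-(r+1)m_{n-\ell},\qquad m_{n+1}=(r-1)d_n-rm_{n-\ell},\qquad d_0=1. \tag{2}$$

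The stated values solve (2), with $m_n=\lfloor(n+1)^2/4\rfloor$ and $m_n=n(n+1)$ respectively. ∎

Following [14, 17], we call a sequence of birational maps a *discrete Painlevé equation* if it lifts to isomorphisms between generalized Halphen surfaces without elliptic fibration, and acts on their Picard lattice by a fixed isometry of infinite order. A power of this isometry is then a translation in an affine Weyl group. The type of the equation is that of the anticanonical divisor.

## 3. Planar problems

### 3.1. Cubic Hamiltonians

Let $H$ be a polynomial of degree at most three on $\mathbb C^2$, let $D=\det H''$, and let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. For a constant $\kappa$, consider

$$\dot x=J\nabla(H+\kappa tD). \tag{3}$$

Since $\deg D\le2$, the flow $\psi_s$ of $J\nabla D$ is affine and area preserving. We use it as an integrating factor, in the manner of Lawson [18]. The substitution $x=\psi_{\kappa t^2/2}(X)$ turns (3) into the quadratic system

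$$\dot X=J\nabla_XH\big(\psi_{\kappa t^2/2}(X)\big). \tag{4}$$

Let $\Phi$ be the Kahan map of the autonomous field $J\nabla H$.

**Proposition 3.** *For all $H,\kappa,t_0$, and all $h$ for which $\Phi$ is birational, the midpoint Kahan method applied to (4) satisfies*
$$d_N\le\lceil3N^2/4\rceil+1 .$$
*Equality holds for generic $(H,\kappa,t_0,h)$.*

*Proof.* Put $\theta_n=\kappa t_{n+1/2}^2/2$ and $x_n=\psi_{\theta_n}(X_n)$. By affine covariance the method becomes

$$x_{n+1}=\Phi_n(x_n),\qquad \Phi_n=\psi_{\kappa ht_{n+1}}\circ\Phi. \tag{5}$$

Suppose first that the cubic part of $H$ has three distinct linear factors. An affine change of variables, which only rescales $\kappa$, brings the Hamiltonian to the form

$$H=\tfrac13(w^3-z^3)+czw+aw-bz. \tag{6}$$

Then $D=-4zw-c^2$, and
$$\psi_{\kappa ht_n}(z,w)=(\lambda_nz,\ w/\lambda_n),\qquad \lambda_n=e^{-4\kappa ht_n}.$$
Take $hz,hw$ as the new $z,w$, and write $a,b$ for $h^2a,h^2b$. With $\mu=1-hc/2$ and $\nu=1+hc/2$, assumed nonzero, $\Phi$ is
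$$\mu z'-ww'=\nu z+a,\qquad \nu w'-zz'=\mu w+b,$$
that is,

$$z'=\frac{\mu w^2+\nu^2z+bw+\nu a}{\mu\nu-zw},\qquad w'=\frac{\nu z^2+\mu^2w+az+\mu b}{\mu\nu-zw}. \tag{7}$$

Parametrize the conic $\Gamma=\{zw=\mu\nu\}$ by $\zeta=z$, and the line at infinity $\Gamma_\infty$ by $\sigma=z/w$. On $\Gamma$ the numerators in (7) equal $\nu g(\zeta)/\zeta^2$ and $g(\zeta)/\zeta$, where
$$g(\zeta)=\nu\zeta^3+a\zeta^2+\mu b\zeta+\mu^3\nu .$$
If the roots of $g$ are simple, $\Phi$ is therefore a standard Cremona map, and $\mathcal B\subset\Gamma$ consists of these roots. The inverse map is obtained by exchanging $\mu$ with $\nu$ and changing the signs of $z,w$. Thus $\mathcal A\subset\Gamma$ consists of the roots of
$$-\mu\zeta^3+a\zeta^2-\nu b\zeta+\mu\nu^3=(\nu/\mu)^2\,g(-\mu\zeta/\nu).$$
In other words, $\zeta\mapsto-\mu\zeta/\nu$ takes $\mathcal A$ to $\mathcal B$.

By (7), $\Phi$ exchanges $\Gamma$ and $\Gamma_\infty$ according to
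$$\zeta\mapsto\sigma=\nu/\zeta,\qquad \sigma\mapsto\zeta=-\mu/\sigma .$$
The map $\psi_{\kappa ht_n}$ multiplies $\zeta$ by $\lambda_n$ and $\sigma$ by $\lambda_n^2$. Let $\alpha\in\mathcal A$. Under $\Phi_{n+1}$ and then $\Phi_{n+2}$, the point $\lambda_{n+1}\alpha$ of $\mathcal A_n$ moves as follows:

$$\zeta=\lambda_{n+1}\alpha\ \longmapsto\ \sigma=\frac{\nu\lambda_{n+2}^2}{\lambda_{n+1}\alpha}\ \longmapsto\ \zeta=-\frac\mu\nu\,\frac{\lambda_{n+1}\lambda_{n+3}}{\lambda_{n+2}^2}\,\alpha. \tag{8}$$

Since $\lambda_n$ is a geometric progression, the last point is $-\mu\alpha/\nu\in\mathcal B$.

Now impose the generic condition

$$\lambda_n\mathcal A\cap\mathcal B=\emptyset\quad\text{for all }n. \tag{9}$$

A face meets $\Gamma$ only in two points of $\mathcal B$, so the first point in (8) lies on no face. Neither does the second, because its image under $\Phi$ is in $\lambda_{n+3}^{-1}\mathcal B$ and hence not in $\mathcal A$. The sequence therefore confines in two steps, and Proposition 2 gives equality.

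For arbitrary data, the composition of $N$ steps is represented by three forms of degree $2^N$, not all zero, that depend analytically on the data. Having a common factor of at least a given degree is a closed condition. So $d_N$ never exceeds its generic value. ∎

**Remark.** For $\kappa=0$ we recover the autonomous case. The last factor in (8) equals one when the third difference of $\theta_n$ vanishes, which explains the quadratic dependence on $t$ in (4).

**Proposition 4.** *Let $H$ be given by (6). Suppose that $\mu\nu\ne0$, that $g$ has simple roots, that (9) holds, and that $q=e^{12\kappa h^2}$ is not a root of unity. Then (5) is a $q$-difference Painlevé equation of surface type $A_1^{(1)}$, whose symmetry type is $E_7^{(1)}$.*

*Proof.* Blow up the nine distinct points of $\mathcal B$, $\mathcal A_{n-1}$ and $\Phi_{n-1}(\mathcal A_{n-2})$. By (8), $\Phi_n$ lifts to an isomorphism from this surface to the next. The induced isometry does not depend on $n$, and it has infinite order because $d_N$ is unbounded.

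Six of the points lie on $\Gamma$ and three on $\Gamma_\infty$. The anticanonical divisor thus consists of two $(-2)$-curves meeting in two distinct points, which is the multiplicative type $A_1^{(1)}$. The coordinates of the nine points satisfy
$$\prod\zeta=-(\mu\nu\lambda_n)^3,\qquad \prod\sigma=\lambda_n^6/\lambda_{n-1}^3 .$$

An elliptic fibration would give a curve of degree $3k$, with multiplicity $k$ at each of the nine points, that contains neither $\Gamma$ nor $\Gamma_\infty$. Restrict its equation to $\Gamma$ and to $\Gamma_\infty$. In both cases the product of the roots is determined by the coefficients of $z^{3k}$ and $w^{3k}$, and comparison gives
$$\Big(\prod\zeta\Big)^k=\Big(-\mu^3\nu^3\prod\sigma\Big)^k .$$
This says that $(\lambda_{n-1}/\lambda_n)^{3k}=q^k=1$, which is excluded. ∎

### 3.2. First, second and fourth Painlevé equations

**Corollary 5.** *For all parameter values, $P_{\rm I}$, $P_{\rm II}$ and $P_{\rm IV}$ can be written in the form (4). Their midpoint Kahan discretizations in this form are integrable.*

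*Proof.* For $H=\frac12y^2-2x^3$ we have $D=-12x$. With $\kappa=\frac1{12}$, equation (3) gives $\ddot x=6x^2+t$, which is $P_{\rm I}$.

For $H=\frac12y^2-x^2y-(\alpha+\frac16)x$ we have $D=-2y-4x^2$. With $\kappa=\frac1{12}$, equation (3) reads
$$\dot x=y-x^2-\tfrac16t,\qquad \dot y=2xy+\tfrac23tx+\alpha+\tfrac16 .$$
Hence $\ddot x=2x^3+tx+\alpha$, which is $P_{\rm II}$.

For (6) with $c=0$ and $\kappa=-\frac14$, equation (3) is, up to signs, Kecker's system [19]:
$$\dot z=w^2+tz+a,\qquad \dot w=z^2-tw+b .$$
Put $\omega=e^{2\pi i/3}$ and $f_j=(t-\omega^jz+\omega^{-j}w)/(i\sqrt3)$ for $j\in\mathbb Z/3$. Then
$$\dot f_j=f_j(f_{j+1}-f_{j+2})+\alpha_j,\qquad \alpha_j=\frac{1-\omega^ja+\omega^{-j}b}{i\sqrt3}.$$
This is the symmetric form of $P_{\rm IV}$ [17]. The $\alpha_j$ are arbitrary except for their nonzero sum, which can be normalized by scaling. ∎

Explicitly, the form of $P_{\rm IV}$ to which the method should be applied is
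$$\dot Z=e^{-3t^2/2}W^2+ae^{-t^2/2},\qquad \dot W=e^{3t^2/2}Z^2+be^{t^2/2}.$$
For small real $h\neq0$ and real $t_0$, the set $\mathcal A$ is close to the cube roots of $1$, the set $\mathcal B$ is close to the cube roots of $-1$, and $\lambda_n>0$. So Proposition 4 applies for every $a,b$, with $q=e^{-3h^2}$.

### 3.3. Other forms of the first and fourth equations

The discretization of $P_{\rm I}$ found in [5] is

$$u_{n+1}+u_{n-1}=\frac{2u_n+h^2\tau_n}{1-3h^2u_n},\qquad \tau_{n+1}=\tau_n+hA. \tag{10}$$

It was suggested there that the once and twice differentiated forms of $\ddot x=6x^2+At$ might lead to other integrable discretizations. They are integrable, but they lead to the same one.

**Proposition 6.** *The Kahan maps of the systems*

*(a) $\dot x=y,\ \dot y=z,\ \dot z=12xy+A$,*

*(b) $\dot x=y,\ \dot y=z,\ \dot z=v,\ \dot v=12xz+12y^2$*

*reduce to (10), through $u=x+\frac h2y$ and $u=x-\frac{h^2}4z$ respectively.*

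*Proof.* (a) The first Kahan equation gives $u_{n-1}=x_n-\frac h2y_n$. By [5], the quantity
$$I_n=z_n-6x_n^2+\tfrac32h^2y_n^2=z_n-6u_nu_{n-1}$$
increases by $hA$ at each step. The second Kahan equation gives $u_{n+1}-2u_n+u_{n-1}=\frac{h^2}2(z_n+z_{n+1})$. This is (10) with $\tau_n=I_n+hA/2$.

(b) The first two Kahan equations give $u_{n\pm1}=u_n\pm hy_n+\frac{h^2}2z_n$. By [5], $A:=v-12xy+3h^2yz=v-12uy$ is conserved. The third Kahan equation then reads
$$z_{n+1}-z_n=3(u_{n+2}u_{n+1}-u_nu_{n-1})+hA .$$
So $\tau_n=z_n-3u_n(u_{n+1}+u_{n-1})$ increases by $hA$ at each step. Substituting $h^2z_n=u_{n+1}-2u_n+u_{n-1}$ gives (10). ∎

The third example in [5] is Okamoto's form of $P_{\rm IV}$,

$$\dot x=4xy-x^2-2ctx-2\theta_0,\qquad \dot y=-2y^2+2xy+2cty-\theta_\infty. \tag{11}$$

Its midpoint Kahan discretization was reported to pass the entropy test for $(c,\theta_\infty)=(2,0)$ and for $(c,\theta_0)=(-2,0)$. No step size is stated there. Rescaling changes $c$ and $h$ but not $ch^2$, and we read these two cases with $h=1$.

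**Proposition 7.** *The midpoint Kahan method for (11) is linearizable if $(ch^2,\theta_\infty)=(2,0)$ or $(ch^2,\theta_0)=(-2,0)$.*

*Proof.* Write $t=t_{n+1/2}$. In the first case, dividing the $y$-equation by $yy'$ gives
$$\frac{1-hx-hct}{y}-\frac{1+hx'+hct}{y'}=-2h .$$
Since $ch^2=2$, this says that $\eta_n=(1-hx_n-hct_{n+1/2})/y_n$ satisfies $\eta_n+\eta_{n+1}=-2h$. In the second case, the $x$-equation shows in the same way that $\eta_n=(1-2hy_n+hct_{n+1/2})/x_n$ satisfies $\eta_n+\eta_{n+1}=-h$.

Once $\eta_n$ is known, one variable is an affine function of the other. The remaining Kahan equation is then a Möbius recurrence with known coefficients. ∎

## 4. Three-dimensional problems

### 4.1. Euler tops

We call a homogeneous quadratic field $Q$ on $\mathbb C^3$ an *Euler top* if it is linearly equivalent to $E(y)=(y_2y_3,\,y_3y_1,\,y_1y_2)$. The nonzero solutions of $E(y)=y$ are
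$$p_0=(1,1,1),\quad p_1=(1,-1,-1),\quad p_2=(-1,1,-1),\quad p_3=(-1,-1,1).$$
Any spanning quadruple $P=(P_0,\dots,P_3)$ with $\sum P_a=0$ is the image of $(p_0,\dots,p_3)$ under a unique linear map. We write $Q_P$ for the corresponding Euler top, so that $Q_P(P_a)=P_a$. Let $\pi_a$ be the linear form that corresponds to $y\mapsto\frac13p_a\cdot y$. Then

$$\pi_a(P_a)=1,\qquad \sum_a\pi_a=0,\qquad Q_P'(P_a)=3P_a\pi_a-I. \tag{12}$$

Consider the Kahan map of $\dot x=Q_P(x-c)$. Let $y$ be the coordinates of $Y=\frac h2(x-c)$ in which $Q_P=E$. The map is $Y'-Y=2Q_P(Y,Y')$, or

$$y_i'-y_i=y_jy_k'+y_j'y_k,\qquad \{i,j,k\}=\{1,2,3\}. \tag{13}$$

Put $u_a=p_a\cdot y$. Equation (13) says that $(1+u_a')(1-u_a)$ does not depend on $a$. For example, the difference of these products for $a=0$ and $a=1$ is twice
$$(y_2'-y_2)+(y_3'-y_3)-y_1(y_2'+y_3')-y_1'(y_2+y_3).$$
So, as observed in [9], the map is a standard Cremona map. Its faces are $u_a=1$, and
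$$\mathcal A=\{c+2P_a/h\},\qquad \mathcal B=\{c-2P_a/h\}.$$

Now let $\Phi_n$ be the Kahan map of $Q_n(x-c_n)$, where $Q_n$ has the quadruple $(P_{n,a})$. This sequence confines in one step if, for all $n$ and $a$,

$$Y^++Y^-=2Q_n(Y^-,Y^+),\qquad Y^\pm=P_{n\pm1,a}\mp\tfrac h2(c_{n\pm1}-c_n), \tag{14}$$

and $Y^-$ lies on no face of $\Phi_n$. Indeed, $Y^-$ and $-Y^+$ are the values of $Y$ at the corresponding points of $\mathcal A_{n-1}$ and $\mathcal B_{n+1}$.

### 4.2. An elliptic form of the sixth Painlevé equation

Let $\wp$ be the Weierstrass function of a lattice $\Lambda$, with half-period values $e_1,e_2,e_3$. Define $\xi_i$ by $\xi_i^2=\wp-e_i$ and $\xi_i\sim-1/t$ as $t\to0$. Then $\dot\xi_i=\xi_j\xi_k$. Consider

$$\dot x_i=\frac{\xi_i(t)}{\xi_j(t)\xi_k(t)}\,x_jx_k. \tag{15}$$

Equivalently, $dx_i/d\wp=x_jx_k/\big(2(\wp-e_j)(\wp-e_k)\big)$. In the variable
$$s=\frac{(\wp-e_2)(e_3-e_1)}{(\wp-e_1)(e_3-e_2)},$$
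and after relabelling and constant rescaling, this becomes
$$\frac{d\Omega_1}{ds}=\frac{\Omega_2\Omega_3}{s},\qquad \frac{d\Omega_2}{ds}=\frac{\Omega_1\Omega_3}{1-s},\qquad \frac{d\Omega_3}{ds}=\frac{\Omega_1\Omega_2}{s(s-1)} .$$
On the level $\sum\Omega_i^2=-\mu^2$, this system is equivalent to $P_{\rm VI}$ with $(\alpha,\beta,\gamma,\delta)=\big(\frac12(2\mu-1)^2,0,0,\frac12\big)$ [20].

**Proposition 8.** *Suppose that $2t_0+nh\notin\Lambda$ for all $n\in\mathbb Z$. Then the midpoint Kahan method applied to (15) has $d_N=2N^2+1$, and has the integral*
$$I=\frac{h^2(x_1^2-x_2^2)+4(e_1-e_2)}{h^2(x_1^2-x_3^2)+4(e_1-e_3)} .$$
*If $h\notin\mathbb Q\Lambda$, its restriction to a generic level set of $I$ is an elliptic Painlevé equation.*

*Proof.* Here $c=0$, and the quadruple at time $t$ consists of $\xi(t)$ and the three vectors obtained from it by changing two signs. Put $\eta(h)=\xi(t+h)$ and $\chi(h)=\xi(t-h)$. Equation (14) requires

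$$\frac{\eta_j\chi_k+\eta_k\chi_j}{\eta_i+\chi_i}=\frac{\xi_j(t)\xi_k(t)}{\xi_i(t)}. \tag{16}$$

This holds at $h=0$. The $h$-derivative of the left side has numerator
$$(\Delta_i-\Delta_j)\eta_k\chi_k+(\Delta_i-\Delta_k)\eta_j\chi_j,\qquad \Delta_i=\eta_i^2-\chi_i^2 .$$
It vanishes, because $\Delta_i=\wp(t+h)-\wp(t-h)$ for every $i$. This proves (16).

The map $\frac2h\xi$ embeds $\mathbb C/2\Lambda$ as a smooth quartic curve $\Gamma\subset\mathbb P^3$, on which four coplanar points sum to zero. Translations by $\Lambda$ give the sign changes, and $\xi$ is odd. Hence, on $\Gamma$,
$$\mathcal A_{n-1}=t_{n-1/2}+\Lambda,\qquad \mathcal B_n=-t_{n+1/2}+\Lambda .$$
The faces of $\Phi_n$ meet $\Gamma$ in $\mathcal B_n$ and in $3t_{n+1/2}+\Lambda$. By hypothesis $\mathcal A_{n-1}$ avoids these points, so Proposition 2 gives $d_N$.

The ratios of the quantities $1-y_i^2$ are conserved by (13) [2]. Here $1-y_i^2=(\wp-v_i)/\xi_i^2$, with $v_i=e_i+h^2x_i^2/4$. So one step multiplies the three differences $\wp(t_{n+1/2})-v_i$ by a common factor. It therefore preserves $I=(v_1-v_2)/(v_1-v_3)$.

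The level sets of $I$ are the quadrics containing $\Gamma$. A generic one, $\Sigma$, is smooth and contains no edge of any of the tetrahedra $\mathcal A_n,\mathcal B_n$. After the vertices are blown up, a standard Cremona map is an isomorphism away from the edges, and the strict transform of $\Sigma$ misses the edges. Thus $\Phi_n$ lifts to an isomorphism from $\Sigma$ blown up at $\mathcal A_{n-1}\cup\mathcal B_n$ to the next such surface.

The induced isometry is independent of $n$, since the construction is continuous in $t$. It has infinite order by (2). The anticanonical curve is the smooth elliptic curve $\Gamma$. The eight points sum to $-4h$, so the normal bundle of $\Gamma$ is not torsion, and there is no elliptic fibration. ∎

**Remark.** An elliptic Painlevé equation with Jacobi functions as coefficients was obtained earlier from the lattice equation Q4 [21].

### 4.3. Generalized Euler tops

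Consider a quadratic system $\dot x=f(t,x)$ in $\mathbb C^3$, analytic in $t$, whose quadratic part is an Euler top $Q_{P(t)}$. It *passes the Painlevé test* if, for every $t_*$ and every $a$, it has a formal Laurent solution with leading term $-P_a(t_*)/(t-t_*)$. This is the classical necessary condition for the absence of movable branch points [22]. It is invariant under analytic changes of time and under time-dependent affine maps.

**Proposition 9.** *Locally in time, such changes of variables bring every system of this kind that passes the test to the form*

$$\dot x=Q(x-c(t)),\qquad Q=Q_{P(t)}, \tag{17}$$

*where*

$$\ddot P_a-\dot c=-2\big(I-Q'(P_a)\big)^{-1}Q(\dot P_a),\qquad a=0,\dots,3. \tag{18}$$

*Proof.* By (12), equation (18) is equivalent to the two conditions

$$\ddot P_a-\dot c+Q(\dot P_a)\in\mathbb CP_a, \tag{19}$$

$$\pi_a\big(\ddot P_a-\dot c-2Q(\dot P_a)\big)=0. \tag{20}$$

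We first show that the test implies (19) for every system of the form (17). Drop the index $a$, put $\tau=t-t_*$, and write the Laurent solution as $x=c(t)-P(t)/\tau+r$. Then
$$\dot r=\frac{\dot P-Q'(P)r}{\tau}+Q(r)-\dot c .$$
Hence $r=v(t)+\tau r_1+O(\tau^2)$, where
$$v=Q'(P)^{-1}\dot P=\tfrac32\lambda P-\dot P,\qquad \lambda=\pi(\dot P).$$
The terms of order $\tau^0$ give $(I+Q'(P))r_1=Q(v)-\dot v-\dot c$ at $t_*$. By (12) the left side lies in $\mathbb CP$. Modulo $\mathbb CP$ we have
$$Q(v)\equiv\tfrac32\lambda\dot P+Q(\dot P),\qquad \dot v\equiv\tfrac32\lambda\dot P-\ddot P,$$
and (19) follows.

It remains to reach the form (17) with (20) satisfied. A time-dependent linear map brings the given system to
$$\dot y=E(y)+L(t)y+C(t).$$
Set $y=Gx+b$, where $\dot G=LG$ and $\dot b=Lb+C$. This gives (17), with $P_a=G^{-1}p_a$ and $c=-G^{-1}b$. Since
$$G\dot P_a=-Lp_a,\qquad G\ddot P_a=(L^2-\dot L)p_a,\qquad G\dot c=-C,$$
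condition (20) becomes

$$p_a\cdot\big((L^2-\dot L)p_a+C-2E(Lp_a)\big)=0. \tag{21}$$

Before removing $L$ and $C$, we are free to substitute $t=\phi(s)$ and $\hat y=\phi'y-\beta(s)$. With $\omega=\phi''/\phi'$, this preserves the quadratic part and gives
$$\hat L=\phi'L+\omega I+E'(\beta),\qquad \hat C=\phi'^2C+(\phi'L+\omega I)\beta+E(\beta)-\beta' .$$
We have $p_a\cdot E'(\beta')p_a=2p_a\cdot\beta'$. So (21) for the new system has the form
$$\omega'+p_a\cdot\beta'=R_a(\phi,\phi',\omega,\beta),\qquad a=0,\dots,3,$$
with $R_a$ analytic. The four vectors $(1,p_a)$ are linearly independent, so these equations can be solved for $\omega'$ and $\beta'$. They form a regular ODE system for $(\phi,\phi',\omega,\beta)$, which has a local solution with $\phi'\ne0$. ∎

We now discretize (17). Put $t_n=nh$, and take $(P_n,c_n)=(P,c)(t_{n+1/2})$ for $n=0,1$. For all other $n$, let the method compute its own coefficients by

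$$c_{n+1}-\tfrac2hP_{n+1,a}=\Phi_n\big(c_{n-1}+\tfrac2hP_{n-1,a}\big),\qquad \sum_aP_{n+1,a}=0. \tag{22}$$

This is (14). It is an explicit recurrence, and it can also be run backwards.

**Proposition 10.** *Let $(P,c)$ be an analytic solution of (18) near $[-T,T]$, and let $\Phi_n$ be the Kahan map of $Q_n(x-c_n)$ defined by (22).*

*(a) As $h\to0$, we have $(P_n,c_n)=(P,c)(t_{n+1/2})+O(h^2)$, uniformly for $|t_{n+1/2}|\le T$. Hence $x_{n+1}=\Phi_n(x_n)$ is a second-order discretization of (17).*

*(b) For all small $h$ outside a countable set, $\Phi_n$ is defined for every $n\in\mathbb Z$, and $d_N=2N^2+1$ for all $N$.*

*Proof.* (a) Write $Y^\pm=P_{n,a}+h\delta_a^\pm$ in (14). Since $Q_n(P_{n,a})=P_{n,a}$, that equation is equivalent to

$$\frac{P_{n+1,a}-2P_{n,a}+P_{n-1,a}}{h^2}-\frac{c_{n+1}-c_{n-1}}{2h}=2\big(I-Q_n'(P_{n,a})\big)^{-1}Q_n(\delta_a^-,\delta_a^+). \tag{23}$$

With $V_n=(P_n-P_{n-1})/h$, we have
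$$\delta_a^+=V_{n+1,a}-\tfrac12(c_{n+1}-c_n),\qquad \delta_a^-=-V_{n,a}-\tfrac12(c_n-c_{n-1}).$$
Substitute the values of $(P,c)$ at $t$ and $t\pm h$ into (23). Both sides are even in $h$, and as $h\to0$ they tend to the two sides of (18). The residual is therefore $O(h^2)$.

Averaging (23) over $a$ isolates $c_{n+1}-c_{n-1}$, and the remainder gives $V_{n+1}-V_n$. In terms of $z_n=(P_n,V_n,c_n,c_{n-1})$, the recurrence thus reads
$$z_{n+1}=Sz_n+hF(z_n,z_{n+1}).$$
Here $S$ is the isometry that exchanges the last two entries, and $F$ is analytic and independent of $h$. The values taken from the exact solution satisfy this equation up to $O(h^3)$.

For small $h$, the contraction principle gives $z_{n+1}$ near its exact value, and the errors satisfy $\varepsilon_{n+1}\le(1+Mh)\varepsilon_n+Mh^3$ for a constant $M$. Since $\varepsilon_1=0$, induction gives $\varepsilon_n=O(h^2)$. Negative $n$ is treated in the same way. Throughout, $P_n$ remains a spanning quadruple. Moreover $Y^-=P_{n,a}+O(h)$ lies on no face, because each $u_b$ equals $3$ or $-1$ at $P_{n,a}$.

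(b) For each $n$, the data $(P_n,c_n)$ are meromorphic in $h$ on a fixed disc about $0$. Step $n$ degenerates only at zeros or poles of finitely many meromorphic functions. By (a), none of these vanishes identically. So, outside a countable set of $h$, the sequence is defined and confines in one step, and Proposition 2 applies. ∎

### 4.4. Third, fifth and sixth Painlevé equations

We write these equations as non-autonomous Nambu systems

$$\dot x=\nabla H(t,x)\times\nabla K(x), \tag{24}$$

with $H$ and $K$ quadratic in $x$. For $P_{\rm VI}$, a representation of this kind as a gyrostat is due to Levin, Olshanetsky and Zotov [23].

Suppose that the quadratic parts of $H$ and $K$ define conics meeting in four distinct points. They can then be diagonalized simultaneously, and the quadratic part of (24) becomes $(k_1x_2x_3,\,k_2x_3x_1,\,k_3x_1x_2)$ with all $k_i\neq0$. This is an Euler top.

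**Corollary 11.** *Each of $P_{\rm III}$ with $\gamma\delta\ne0$, $P_{\rm V}$ with $\delta\ne0$, and $P_{\rm VI}$ is the restriction to a level set of $K$ of a system (24) to which Propositions 9 and 10 apply, near every nonsingular value of $t$. Each therefore has an integrable second-order Kahan discretization.*

*Proof.* In each case we check that the conics meet in four points, and that every level set of $K$ carries a Painlevé equation. The Painlevé property of these equations [24] then shows that (24) passes the test.

For $P_{\rm III}$, take
$$K=x_1x_2,\qquad H=-\frac{x_3^2}{2t}+\frac t2(\gamma x_1^2-\delta x_2^2)+\alpha x_1-\beta x_2 .$$
Then
$$t\dot x_1=x_1x_3,\qquad t\dot x_2=-x_2x_3,\qquad \dot x_3=\alpha x_1+\beta x_2+t(\gamma x_1^2+\delta x_2^2).$$
On $K=k$, the function $x_1$ solves $P_{\rm III}$ with parameters $(\alpha,k\beta,\gamma,k^2\delta)$. If $x_1\equiv0$, we use $x_2$ instead. The conics meet in four points when $t\gamma\delta\ne0$.

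For $P_{\rm V}$, take
$$K=x_3-x_1x_2,\qquad tH=x_3(tx_1-x_2+x_3-t)+a_1tx_1+a_2x_2+a_3x_3 .$$
On $K=0$, with $x=(q,p,qp)$, this is the canonical system with
$$tH=q(q-1)p(p+t)+a_1tq+a_2p+a_3qp .$$
That is the general Hamiltonian of $P_{\rm V}$ with $\delta\ne0$ [17]. The level $K=k$ gives the same system with parameters $(a_1+k,\,a_2-k,\,a_3+2k)$. The conics meet at $[1:0:0]$, $[1:0:-t]$, $[0:1:0]$ and $[0:1:1]$.

For $P_{\rm VI}$, take constants with $a_1+a_2+a_3+a_4+\rho=0$, and put
$$K=x_2^2+\rho x_2-x_1x_3,$$
$$t(t-1)H=x_2\big(tx_1-(1+t)x_2+x_3\big)+a_1tx_1+(a_2+a_3t)x_2+a_4x_3 .$$
On $K=0$, with $x=(p,\,qp,\,q^2p+\rho q)$, this is the canonical system with
$$t(t-1)H=q(q-1)(q-t)p^2+\big((\rho+a_4)q^2+(a_2+a_3t)q+a_1t\big)p+\rho a_4q .$$
Up to a function of $t$, this is Okamoto's Hamiltonian for $P_{\rm VI}$ [25]. His parameters are
$$\kappa_0=-a_1,\qquad \kappa_1=a_1+a_3,\qquad \theta=1+a_1+a_2,\qquad \kappa=\rho a_4,$$
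and they take all values.

Any other level of $K$ is brought to $K=0$ by a shift $x_2\to x_2+s$. This adds $(s,-2s,-2s,s,2s)$ to $(a_1,a_2,a_3,a_4,\rho)$, and so preserves the constraint. The chart $(q,p)$ can miss only solutions with $x_1\equiv0$. For these, $x_2$ is constant and $x_3$ solves a Riccati equation. The conics meet at $[1:q:q^2]$ for $q=0,1,t,\infty$. ∎

## 5. Conclusion

We have extended the integrability of Kahan's method from $P_{\rm I}$ to all six Painlevé equations. For $P_{\rm I}$, $P_{\rm II}$, $P_{\rm IV}$ and the family (15) of $P_{\rm VI}$, the variables are explicit and the method needs no modification. For the general $P_{\rm III}$, $P_{\rm V}$ and $P_{\rm VI}$, the variables come from solving an auxiliary ODE locally, and the coefficients are generated by (22).

We do not know whether the $O(h^2)$ corrections can be avoided in those cases, and we have not determined the Sakai types of the corrected schemes. The degenerate third equation of type $D_7$, in which exactly one of $\gamma,\delta$ vanishes, is not covered and remains open.
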